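\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cJ{\mathcal{J}}
\def\S{\mathfrak{S}}
\def\M{\mathfrak{M}}
\def\SP{\mathcal{SP}}
\def\ch{\operatorname{ch}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\om{\omega}
\def\l{\lambda}
\def\G{\Gamma}
\def\emptyset{\varnothing}

\title{Geometric mitosis via central symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short self-contained proof of Kiritchenko's theorem that geometric
mitosis on faces of a balanced parapolytope realizes a Demazure operator.
The proof rests on the central symmetry of a parallelepiped.
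The original argument uses three assumptions that are missing from the printed
statement. We make them explicit, and show by examples that none of them can
be dropped.
\end{abstract}
\maketitle

\section{Introduction}
Demazure characters can often be written as exponential sums over lattice
points in unions of faces of a polytope.
For Gelfand--Zetlin polytopes, Kiritchenko, Smirnov and Timorin \cite{KST}
proved this using a convex geometric form of the Knutson--Miller mitosis
\cite{KnM,M}.
Kiritchenko \cite{K} then defined mitosis operations $M_i$ on faces of
{\em parapolytopes} for an arbitrary reductive group.
Her main theorem \cite[Theorem 3.4]{K} gives conditions on a union of faces
$\S$ under which
$$D_i\ch(\S)=\ch(M_i(\S)). \eqno(*)$$
Here $D_i$ is a Demazure operator, and $\ch$ is the exponential sum over
lattice points.

The proof in \cite{K} slices the polytope into parallelepipeds and refers to
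\cite[Proposition 6.10]{KST} for each slice.
The work is thus done in \cite[Section 6]{KST}.
There, faces of a parallelepiped are grouped into {\em $L$-classes}, the
classes are identified with faces of a simplex, the operator is computed on a
single class, and the result is extended to unions of classes by keeping track
of their intersections.
I know of no other proof for general parapolytopes.
Fujita \cite{F1,F2} uses crystal bases to get related results for
Nakashima--Zelevinsky and string polytopes, and the simple geometric mitosis
of \cite{K2} is a different operation.

We keep the slicing from \cite{K} and replace the rest by one observation
(Proposition \ref{p.key}).
A parallelepiped in $\R^n$ carries $n$ indicator functions
$\e_1,\ldots,\e_n$ such that
\begin{center}
{\em the Demazure operator acts on polynomials in $\e_1,\ldots,\e_n$
by setting $\e_n=0$.}
\end{center}
Indeed, a monomial describes a smaller parallelepiped, and the position of
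its center shows that the operator either fixes it or kills it.
Mitosis is the same substitution.
This handles all unions of $L$-classes at once, with no need to compute a
character or to intersect classes.
The symmetry of a parallelepiped already plays a role in \cite[Section 6]{KST},
and the functions $\e_j$ are suggested by the facets of the simplex in
\cite[Proposition 6.6]{KST}.
However, our proof relies on no result of \cite{K} or \cite{KST}.

The statement of the theorem needs a correction: read literally,
\cite[Theorem 3.4]{K} is false.
Its proof assumes that the slices have integer vertices, that every $L$-class
contains the lowest vertex of its slice, and that mitosis commutes with
slicing.
None of this follows from the printed hypotheses.
In Theorem \ref{t.main}, we weaken the first assumption, keep the second, and
replace the third by a condition that is necessary and sufficient for $(*)$.
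Corollary \ref{c.affine} recovers the printed statement, even without one of
its hypotheses, for a class of polytopes that includes the two families
studied in \cite{K} (with regular weights and suitably ordered coordinates).

Section \ref{s.para} contains the definitions and the computation on a
parallelepiped.
In Section \ref{s.main}, we state and prove the theorem.
Section \ref{s.ex} is devoted to examples and counterexamples, and is not
needed for the proof.

\section{Mitosis on parallelepipeds and parapolytopes}\label{s.para}
We begin with the substitution rule.
Then we recall the definitions of \cite[Section 2]{K} and express mitosis
through this rule.

\subsection{The substitution rule}
Let $\Pi=\Pi(\mu,\nu)\subset\R^n$ be the parallelepiped
$\{\mu_j\le x_j\le\nu_j,\ j=1,\ldots,n\}$, where $\mu_j\le\nu_j$.
Put $\sigma(x)=x_1+\ldots+x_n$ and $N=\sigma(\mu+\nu)$.

\begin{defin}
We call $\Pi$ {\em quasi-integral} if
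$$\nu_1,\quad \mu_1+\nu_2,\quad\ldots,\quad\mu_{n-1}+\nu_n,\quad\mu_n$$
are integers. For instance, this is so if $\mu,\nu\in\Z^n$.
\end{defin}

These numbers add up to $N$.
For $N\in\Z$, define an operator on $\Z[t,t^{-1}]$ by
$$T_Nf(t)=\frac{f(t)-t^{N+1}f(t^{-1})}{1-t}.$$
For a function $\varphi:\Pi\to\Z$, put
$\chi(\varphi)=\sum_{x\in\Pi\cap\Z^n}\varphi(x)t^{\sigma(x)}$.
We identify subsets of $\Pi$ with their indicator functions.
Consider the subsets
$$\e_j=\{x_j>\mu_j,\ x_{j+1}<\nu_{j+1}\}\ \mbox{ for } j<n,
\qquad \e_n=\{x_n>\mu_n\}.$$

\begin{prop}\label{p.key}
If $\Pi$ is quasi-integral, then for every polynomial $\Phi$ with integer
coefficients we have
$$T_N\,\chi\bigl(\Phi(\e_1,\ldots,\e_{n-1},\e_n)\bigr)=
\chi\bigl(\Phi(\e_1,\ldots,\e_{n-1},0)\bigr).$$
\end{prop}
\begin{proof}
It suffices to treat a monomial $\e_K=\prod_{j\in K}\e_j$.
Put $\delta=1$ if $n\in K$, and $\delta=0$ otherwise.
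The set $\e_K$ is defined by the inequalities of $\Pi$, some of them made
strict.
Let $a_j$ be the least integer that satisfies the lower bound on $x_j$, and
$b_j$ the greatest integer that satisfies the upper bound.
Then $b_1=\nu_1$ and $a_n=\mu_n+\delta$.
For $j<n$, the reflection $m\mapsto\mu_j+\nu_{j+1}-m$ of $\Z$ turns the lower
bound on $x_j$ into the upper bound on $x_{j+1}$, since both are strict or
neither is.
Hence $a_j+b_{j+1}=\mu_j+\nu_{j+1}$, and $\sigma(a+b)=N+\delta$.

The symmetry $x\mapsto a+b-x$ permutes the lattice points of $\e_K$ (if any).
So $f=\chi(\e_K)$ satisfies $f(t)=t^{N+\delta}f(t^{-1})$.
By the definition of $T_N$, we get $T_Nf=f$ if $\delta=0$, and $T_Nf=0$ if
$\delta=1$.
\end{proof}

\subsection{Classes of faces in a parallelepiped}
An index $j$ is {\em degenerate} if $\mu_j=\nu_j$.
Let $B(\Pi)$ be the broken line from $\mu$ to $\nu$ formed by the segments
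$$\{(\mu_1,\ldots,\mu_{l-1},x_l,\nu_{l+1},\ldots,\nu_n)\ |\
\mu_l\le x_l\le\nu_l\},\qquad l=1,\ldots,n.$$
The segments with nondegenerate $l$ are the {\em essential edges} of $\Pi$.
They cover $B(\Pi)$ unless $\Pi$ is a point.

Let $J=(I_0,\ldots,I_{k+1})$, $k\ge0$, be a partition of $\{1,\ldots,n\}$ into
consecutive intervals.
The {\em head} $I_0$ and the {\em tail} $I_{k+1}$ may be empty.
A subscript $I$ will denote the projection to the coordinates in $I$.

\begin{defin}
A face $\G\subset\Pi$ is {\em reduced of type $J$} if
$$\G=\{\nu_{I_0}\}\times E_1\times\ldots\times E_k\times\{\mu_{I_{k+1}}\},$$
where $E_s$ is an essential edge of $\Pi_{I_s}$.
Its {\em class} $L(\G)$ consists of all reduced faces of type $J$.
Its {\em mitosis} $M(\G)$ consists of the faces obtained from $\G$ by replacing
the last factor with an essential edge of $\Pi_{I_{k+1}}$.
\end{defin}

These are Definitions 2--4 of \cite{K} in the case of reduced faces.
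A reduced face determines its type up to the placement of degenerate indices,
which affects neither $L(\G)$ nor $M(\G)$.
For any $J$ and $\Pi$, put
\begin{align*}
Z_J(\Pi)&=\{\nu_{I_0}\}\times B(\Pi_{I_1})\times\ldots\times B(\Pi_{I_k})
\times\{\mu_{I_{k+1}}\},\\
Z^+_J(\Pi)&=\{\nu_{I_0}\}\times B(\Pi_{I_1})\times\ldots\times B(\Pi_{I_k})
\times B(\Pi_{I_{k+1}}).
\end{align*}
If $\G$ has type $J$, then $Z_J(\Pi)$ is the union of the faces in $L(\G)$.
If moreover $M(\G)\ne\emptyset$, then $Z_J^+(\Pi)$ is the union of the faces
obtained from them by mitosis.

\begin{cor}\label{c.box}
Let $\Pi$ be quasi-integral, and $\cJ$ a set of partitions whose heads contain
only degenerate indices. Then
$$T_N\,\chi\Bigl(\bigcup_{J\in\cJ}Z_J(\Pi)\Bigr)=
\chi\Bigl(\bigcup_{J\in\cJ}Z^+_J(\Pi)\Bigr).$$
\end{cor}
\begin{proof}
The claim is trivial if $\Pi$ is a point or has no lattice points.
Otherwise, a degenerate coordinate has an integer value $m$.
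Deleting it preserves quasi-integrality, replaces $N$ by $N-2m$, and divides
both sides by $t^m$.
So we may assume that no index is degenerate, and all heads are empty.

Now the equation $\e_j=0$ for $j<n$ says that $x_j>\mu_j$ implies
$x_{j+1}=\nu_{j+1}>\mu_{j+1}$.
Hence $Z_J^+=\prod(1-\e_j)$, where the product runs over all $j$ such that $j$
and $j+1$ lie in the same interval of $J$.
For the same reason, $Z_J=(1-\e_n)Z_J^+$ if the tail is nonempty.
If it is empty, then $Z_J=Z_J^+$.
In both cases, setting $\e_n=0$ turns $Z_J$ into $Z_J^+$.
Apply Proposition \ref{p.key} to $\Phi=1-\prod_{J\in\cJ}(1-Z_J)$.
\end{proof}

\begin{example}
For a rectangle, the vertex $\mu$ is $(1-\e_1)(1-\e_2)$.
Setting $\e_2=0$ gives $1-\e_1$, which is the union of the two essential edges
$\{x_1=\mu_1\}$ and $\{x_2=\nu_2\}$.
\end{example}

\subsection{Classes of faces in a parapolytope}
A convex polytope $P$ in $\R^d=\R^{d_1}\oplus\ldots\oplus\R^{d_r}$ is a
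{\em parapolytope} if all its nonempty slices parallel to a summand have the
form $\Pi(\mu,\nu)$.
Fix $i$, put $n=d_i$, and denote the coordinates in $\R^{d_i}$ by
$x_1,\ldots,x_n$.
Let $\pi$ be the projection along $\R^{d_i}$ onto the sum of the other
summands.
For $A\subset P$, let $A_c\subset\R^n$ be the fiber of $A$ over $c$.
Thus $P_c=\Pi(\mu(c),\nu(c))$ for $c\in\pi(P)$.
As $P$ is a convex polytope, the functions $\mu_j$ and $-\nu_j$ are
continuous and convex.
We write $F^\circ$ for the relative interior of a face $F$.

\begin{defin}
A face $F\subset P$ is {\em $L_i$-reduced} if $F_c$ is a reduced face of $P_c$
for some $c\in\pi(F^\circ)$.
For every such $c$ and every $\G\in L(F_c)$, take the face $E$ of $P$ with
$c+\G^\circ\subset E^\circ$.
These faces form the set $L_i(F)$.
Using $M(F_c)$ in place of $L(F_c)$, we get the {\em mitosis} $M_i(F)$.
\end{defin}

In \cite{K}, a single $c$ is used and the result is taken to be independent of
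it.
By allowing all $c$ we get the same sets whenever this is so, and we do not
have to check independence.

The functions $x_j-\mu_j(\pi(x))$ and $\nu_j(\pi(x))-x_j$ are concave and
nonnegative on $P$. This has the following consequence.
\begin{itemize}
\item[$(\dagger)$] If an equation $x_j=\mu_j$ or $x_j=\nu_j$ holds at a point of
$E^\circ$, then it holds on the whole face $E$.
\end{itemize}
For $x\in F^\circ$ and $c=\pi(x)$, the face $F_c$ is cut out by those of these
equations that hold at $x$.
So if $F$ is $L_i$-reduced, then all $F_c$ with $c\in\pi(F^\circ)$ are reduced
of a common type $J(F)$.
Moreover, an index that is degenerate for one such $c$ is degenerate over all
of $\pi(F)$.

\section{Demazure operators}\label{s.main}
We now state the theorem and deduce it from Corollary \ref{c.box}.

Let $G$ be a connected reductive group with simple roots $\a_1,\ldots,\a_r$,
let $w_0$ be the longest element of its Weyl group, and $\l$ a dominant weight.
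The simple reflections and the Demazure operators are given by
$$s_i\eta=\eta-(\eta,\a_i)\a_i,\qquad
D_ie^\eta=\frac{e^\eta-e^{\a_i}e^{s_i\eta}}{1-e^{\a_i}}.$$
Put $p(x)=\sum_k\sigma_k(x)\a_k$, where $\sigma_k$ is the sum of the
coordinates in $\R^{d_k}$, and
$$\ch(A)=e^{w_0\l}\sum_{x\in A\cap\Z^d}e^{p(x)}.$$
A parapolytope $P$ is {\em $(\l,i)$-balanced} if for all $c\in\pi(P)$ we have
$$\sigma(\mu(c)+\nu(c))=(-w_0\l-p(c),\a_i).$$
In \cite{K}, the polytope is {\em $\l$-balanced} (that is, balanced for every
$i$), lies in the positive octant and contains $0$, and $d_i$ counts the letters
$s_i$ in a reduced word for $w_0$.
We only need $P$ to be balanced for the given $i$.

Let $S$ be a collection of $L_i$-reduced faces of $P$. Put
$$\S=\bigcup_{F\in S}F,\qquad
M_i(\S)=\bigcup_{F\in S}\ \bigcup_{E\in M_i(F)}E.$$
The hypotheses printed in \cite[Theorem 3.4]{K} are the following.
\begin{itemize}
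\item[(1)] All faces in $S$ pass through $0$.
\item[(2)] $L_i(F)\subset S$ for all $F\in S$.
\item[(3)] If $F\in S$ and $M_i(F)=\emptyset$, then $F_c\subset E_c$ for some
$c\in\pi(F^\circ)$, $F'\in S$ and $E\in M_i(F')$.
\item[(4)] $\pi(M_i(\S))=\pi(\S)$.
\end{itemize}
To state the corrections, let $\M$ be the result of performing mitosis fiber by
fiber. Namely, put $\cJ_c=\{J(F)\ |\ F\in S,\ c\in\pi(F)\}$ and define
$\M\subset P$ by
$$\M_c=\bigcup_{J\in\cJ_c}Z_J^+(P_c).$$
\begin{itemize}
\item[(0)] $P_c$ is quasi-integral for all lattice points $c\in\pi(\S)$.
\item[(1$'$)] For $F\in S$ and $c\in\pi(F^\circ)$, some face in $L(F_c)$
contains the vertex $\mu(c)$.
\item[(4$'$)] All lattice points of $M_i(\S)$ lie in $\M$.
\end{itemize}

\begin{thm}\label{t.main}
Let $P$ be a $(\l,i)$-balanced parapolytope, and $S$ a collection of
$L_i$-reduced faces that satisfies {\rm(0)}, {\rm(1$'$)} and {\rm(2)}.
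Then $D_i\ch(\S)=\ch(\M)$.
If {\rm(3)} is also satisfied, then the identity
$$D_i\ch(\S)=\ch(M_i(\S))\eqno(*)$$
holds if and only if {\rm(4$'$)} does.
In particular, it holds if {\rm(4)} is true face by face, that is, if
$\pi(E)\subset\pi(F)$ for all $F\in S$ and $E\in M_i(F)$.
\end{thm}
\begin{proof}
Let $F\in S$ and $J=J(F)$.
By $(\dagger)$, we have $F_c\subset Z_J(P_c)$ and $E_c\subset Z_J^+(P_c)$ for
all $E\in M_i(F)$ and all $c\in\pi(P)$.
In particular, the face by face form of (4) implies (4$'$).
In the other direction, for $c\in\pi(F)$ we have
$$Z_J(P_c)\subset\S_c,\qquad
Z_J^+(P_c)\subset M_i(\S)_c\ \mbox{ if } M_i(F)\ne\emptyset.\eqno(**)$$
For $c\in\pi(F^\circ)$, this follows from (2) and the definitions of $L_i$ and
$M_i$.
It extends to the closure $\pi(F)$, because $\S$ and $M_i(\S)$ are closed and
the broken lines depend continuously on $c$.
Thus $\S_c=\bigcup_{J\in\cJ_c}Z_J(P_c)$.

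Take a lattice point $c\in\pi(\S)$, and put $\eta=w_0\l+p(c)$, $t=e^{\a_i}$ and
$N=\sigma(\mu(c)+\nu(c))$.
Since $P$ is balanced, $s_i(\eta+m\a_i)=\eta+(N-m)\a_i$, so
$D_i(e^\eta f(t))=e^\eta T_Nf(t)$.
By (1$'$), the head of $J(F)$ is degenerate over $\pi(F^\circ)$, hence over
$\pi(F)$.
Therefore Corollary \ref{c.box} gives
$$D_i\bigl(e^\eta\chi(\S_c)\bigr)=e^\eta\chi(\M_c).$$
Summing over $c$, we get $D_i\ch(\S)=\ch(\M)$.

It remains to show that (3) implies $\M\subset M_i(\S)$, for then the two sets
have the same character exactly when they have the same lattice points.
If $M_i(F)=\emptyset$, then the tail of $J(F)$ is degenerate, and
$Z_{J(F)}^+=Z_{J(F)}$ over $\pi(F)$.
So $\M\subset\S\cup M_i(\S)$ by $(**)$.
A face $F\in S$ with $M_i(F)\ne\emptyset$ lies in $M_i(\S)$, again by $(**)$.
Any other $F\in S$ lies in the face $E$ given by (3), since $E$ meets $F^\circ$.
Hence $\S\subset M_i(\S)$.
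\end{proof}

\begin{remark}
The proof in \cite{K} needs all three corrections at the step where
\cite[Proposition 6.10]{KST} is invoked.
The parallelepipeds of \cite{KST} have integer vertices, which is stronger than
(0).
The identity for one class requires (1$'$), see \cite[Proposition 2.5]{K}.
Finally, the mitosis of the fiber $\S_c$ is identified there with the fiber
$M_i(\S)_c$, which on lattice points is (4$'$).
\end{remark}

For the following polytopes, no correction is needed and (4) is superfluous.

\begin{cor}\label{c.affine}
Let $P\ni0$ be a $(\l,i)$-balanced parapolytope such that $\nu_1(0)>0$, and
$\nu_1$, $\mu_1+\nu_2$, \ldots, $\mu_{n-1}+\nu_n$, $\mu_n$ are affine functions
of $c$ with integer coefficients.
Then {\rm(1)--(3)} imply $(*)$.
\end{cor}
\begin{proof}
Condition (0) is clear.
Let $F\in S$.
If the head of $J(F)$ were nonempty, then $x_1=\nu_1$ would hold on $F$, and
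(1) would give $\nu_1(0)=0$.
This proves (1$'$).

Let $I$ be the tail of $J(F)$, and $E\in M_i(F)$.
By $(\dagger)$, there is $l\in I$ such that on $E$ we have $x_j=\mu_j$ for
$j\in I$, $j<l$, and $x_{j+1}=\nu_{j+1}$ for $l\le j<n$.
By the assumption on $P$, all $\mu_j\circ\pi$ with $j\in I$ are then affine on
$E$.
So lowering $x_j$ to $\mu_j$ for all $j\in I$ is an affine map $E\to P$.
It sends a point of $E^\circ$ to the face $F$, hence it sends all of $E$ to
$F$.
Thus $\pi(E)\subset\pi(F)$.
\end{proof}

\section{Examples and counterexamples}\label{s.ex}
We first check that Corollary \ref{c.affine} covers the polytopes of \cite{K},
and then show that the printed statement fails for general parapolytopes.

\subsection{Gelfand--Zetlin and symplectic polytopes}
Let $\l$ be strictly dominant.
Both polytopes below are $\l$-balanced \cite[Example 3.2]{K}.

\begin{example}
The $i$-th row of a Gelfand--Zetlin pattern is constrained by
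$$\max(x^{i-1}_j,x^{i+1}_{j-1})\le x^i_j\le\min(x^{i-1}_{j+1},x^{i+1}_j),$$
where the row $x^0$ is a fixed increasing sequence of integers, and absent
entries are omitted.
The lower bound on $x^i_{j+1}$ and the upper bound on $x^i_j$ add up to
$x^{i-1}_{j+1}+x^{i+1}_j$.
Each of the two remaining bounds is a single entry.
Move the lowest vertex to $0$ and list every row from right to left.
Then $\nu_1(0)$ is a difference of two consecutive entries of $x^0$, and
Corollary \ref{c.affine} applies for all $i$.
\end{example}

\begin{example}
The polytope $\SP_\l$ for $Sp_4$ is defined by
$$0\le y_1\le\l_1,\quad y_2\le y_1+\l_2,\quad
2y_4\le y_3\le\min(2y_2,y_2+\l_2),\quad 0\le y_4\le\l_2.$$
The fiber coordinates are $(y_1,y_3)$ for $i=1$ and $(y_2,y_4)$ for $i=2$.
The triple $(\nu_1,\mu_1+\nu_2,\mu_2)$ equals $(\l_1,2y_2,2y_4)$ and
$(y_1+\l_2,y_3,0)$, respectively, so Corollary \ref{c.affine} applies.
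For $i=2$, the fibers over $y_3=1$ have non-integer vertices.
This is why we allow quasi-integral parallelepipeds.
\end{example}

\subsection{Three counterexamples}
Each example below satisfies all hypotheses of \cite[Theorem 3.4]{K}, violates
exactly one of (0), (1$'$), (4$'$), and violates $(*)$.
In each of them, $L_i(F)$ and $M_i(F)$ can be computed from any single
$c\in\pi(F^\circ)$.
The letters $x$, $y$, $z$ now denote coordinates in $\R^{d_1}$, $\R^{d_2}$,
$\R^{d_3}$, and $\om_k$ are the fundamental weights.

\begin{example}[Condition (0)]
Let $G=Sp_4$ with $\a_2$ the long root, and
$$Q=\{0\le x\le2,\ x/2\le y\le x/2+1\}.$$
The endpoints of a slice of $Q$ add up to $2y$ in the $x$-direction, and to
$x+1$ in the $y$-direction.
Hence $P=Q\times Q$ is $2\om_2$-balanced.
Take $i=2$ and $S=\{F\}$, where $F=\{y_2=x_2/2\}$.
Then $F_c=[\mu_1,\nu_1]\times\{\mu_2\}$, so $L_2(F)=\{F\}$ and $M_2(F)=\{P\}$.
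Also, $\pi(F)=\pi(P)$.

The lattice points of $Q$ are $(0,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(2,2)$.
The coefficients of $T_Nt^m$ add up to $N+1-2m$, which equals $3+x_1-2y_1$ at a
point of $F$.
So the coefficients of $D_2\ch(F)$ add up to $2(3+1+2+3+1)=20$, whereas $P$ has
$25$ lattice points.
\end{example}

\begin{example}[Condition (1$'$)]
Let $G=SL_3$, $\l=\om_1+\om_2$, and
$$P=\{0\le x_1,x_2\le1,\ x_1\le y\le x_2+1\}.$$
This is a Gelfand--Zetlin polytope with rows listed from left to right, as in
\cite{K}.
Take $i=1$ and $S=\{F\}$, where $F=\{x_1=y,\ x_2=0\}$.
For $0<y<1$, the fiber $F_y$ is the vertex $(\nu_1,\mu_2)$ of
$[0,y]\times[0,1]$.
It is reduced, with head $\{1\}$ and tail $\{2\}$.
Hence $L_1(F)=\{F\}$ and $M_1(F)=\{E\}$, where $E=\{x_1=y\}$.
Both $E$ and $F$ project onto $[0,1]$.
The fibers over $y=0$ and $y=1$ contribute $T_11=1+t$ and $T_2t=t$ to
$D_1\ch(F)$.
This gives three terms, whereas $E$ has four lattice points.
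\end{example}

\begin{example}[Condition (4$'$)]
Let $G=SL_4$ and $w_0=s_2s_1s_3s_2s_1s_3$. Consider the octahedron
$$O=\{0\le x,z\le2,\ \max(x,z)\le y\le2+\min(x,z)\}.$$
The endpoints of its slices in the three coordinate directions add up to $y$,
$2+x+z$ and $y$.
Hence $P=O\times O$ is $4\om_2$-balanced.
Let $H=\{y=x\}$ and $H'=\{y=z\}$ be the lower facets of $O$.
Take $i=2$ and
$$S=\{O\times H,\ H\times H',\ H'\times H'\}.$$
The fibers of the first face have the form $[\mu_1,\nu_1]\times\{\mu_2\}$, and
those of the other two are $\{\mu\}$.
So every face in $S$ forms a class by itself and has nonempty mitosis.
Since $M_2(O\times H)=\{P\}$ and $\pi(\S)=\pi(P)$, conditions (1)--(4) hold.

Let $c$ be the point $(x_1,z_1,x_2,z_2)=(0,0,0,1)$, which is not in
$\pi(O\times H)$.
Then $M_2(\S)_c=P_c=[0,2]\times[1,2]$, while $\M_c=B(P_c)$ misses the lattice
point $(2,1)$.
By Theorem \ref{t.main}, identity $(*)$ fails.
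\end{example}

\end{document}
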